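# THE HUBBARD MODEL AT LOW DENSITY: FERROMAGNETISM WITH POSITIVE HOPPING AND A SHARP CONDITION FOR ITS ABSENCE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lieb asked whether the $U=\infty$ Hubbard model with nonnegative hopping loses its magnetization as the density tends to zero, and whether it is exactly unmagnetized below some density. In general both answers are no. We construct a translation invariant chain with nonnegative hopping whose ground state is a saturated ferromagnet, unique up to spin rotations, on intervals of density accumulating at zero. The third moment of its hopping diverges, but as slowly as we please. Conversely, if the third moment is finite, the first question has a positive answer on every periodic graph, in every dimension, except the nearest neighbor chain.

## 0. Introduction

Two electrons that hop with nonnegative amplitudes always have a singlet among their ground states. In a dilute gas the electrons meet two at a time, so one expects no magnetization. Lieb's review [LE] turns this expectation into two questions. Take $U=\infty$ and $t_{xy}\ge0$. Let $S$ be the largest spin of a ground state of $N$ electrons, and let $\sigma(\rho)$ be the thermodynamic limit of $2S/N$ at density $\rho$. Problem 3 of [LE] asks whether $\sigma(\rho)\to0$ as $\rho\to0$. Problem 4 asks whether $\sigma(\rho)=0$ for all small $\rho$. The nearest neighbor chain must be set aside, since its electrons cannot pass one another and the spin is undetermined.

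In three dimensions the saturated state is unstable at low density [PDB, TH]. Following a sketch in [BLT], Giuliani [GA] solved Problem 3 for the cubic lattice and remarked that other hoppings could be treated. Seiringer and Yin [SY] proved the matching lower bound on the energy. The continuum results in two and three dimensions are in [LSS]. These arguments use the fact that the dilute gas is nearly free.

That fact fails on ladders, strips and tubes, where all spins have the same energy to leading order. For the continuum gas on a line, Agerskov, Reuvers and Solovej [ARS] proved that the next order is given by the Heisenberg antiferromagnet. The familiar low density ferromagnets in one dimension [STUR, MH] have a negative hopping. Long, Castleton and Hayward [LCH] studied infinitesimal longer hoppings to first order. They obtained a Hamiltonian of cyclic spin exchanges, with ferromagnetism of Nagaoka's type at high density.

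Here we settle Problem 3 for periodic graphs, with the sharp decay condition in one dimension, and we answer Problem 4 in the negative in the generality in which it was posed. Problem 4 for hopping of finite range remains open.

The mechanism of the counterexample is Thouless's rule [TD]. A hop over one electron favors a singlet, while a hop over two favors parallel spins. We show that the second process wins when the hop is $9/4$ times the mean spacing. The main difficulty is that first order perturbation theory is not justified by a gap, because there is none. Lemma 1 replaces it. Its errors vanish on the ferromagnetic state and are uniform in the volume.

## 1. Definition of the Model and the Results

A **periodic graph** has sites $\mathbb Z^d\times\{1,\dots,p\}$ and a symmetric hopping matrix $T$ that is invariant under $\mathbb Z^d$, with $t_{xy}\ge0$ and $t_{xx}=0$. The bonds are the pairs with $t_{xy}>0$, and the graph is assumed connected. The finite system $\Lambda$ is a torus, on which we keep the bonds shorter than half its side. The Hamiltonian is
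$$H=-\sum_{x,y,\sigma}t_{xy}\,c^\dagger_{x\sigma}c_{y\sigma},\tag{1.1}$$
compressed to the states without double occupancy. We define $\sigma(\rho)$ as the upper limit of $2S/N$ when $|\Lambda|\to\infty$ and $N/|\Lambda|\to\rho$.

**Theorem 1:** *Let $a(r)>0$ be any function tending to infinity. There is a hopping $t_{xy}=t_{|x-y|}\ge0$ on $\mathbb Z$, with $t_1=1$ and*
$$\sum_r r^3t_r/a(r)<\infty,$$
*and there are a number $N_0$ and open intervals $I_n$ accumulating at $0$, with the following property. On a ring of $L$ sites, for every odd $N\ge N_0$ with $N/L\in\bigcup I_n$, the ground state has $S=N/2$ and is unique apart from the $(N+1)$-fold spin degeneracy.*

Thus $\sigma=1$ on every $I_n$. Odd $N$ is the closed shell condition for the polarized Fermi sea. The band of this model is strictly increasing on $[0,\pi]$ and has a quadratic minimum.

**Theorem 2:** *Suppose that $\sum_y t_{xy}|x-y|^3<\infty$ if $d=1$, and that $\sum_y t_{xy}|x-y|^2<\infty$ if $d\ge2$. Unless the graph is an infinite path,*
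$$\lim_{\rho\to0}\sigma(\rho)=0 .$$

Theorem 1 shows that the weight $|x-y|^3$ cannot be replaced by anything of smaller order.

## 2. Spin and Charge

### A. The Bottom of the Band

By the Perron–Frobenius theorem, $T$ has a positive periodic eigenvector $u$, with eigenvalue $\lambda$. Normalize $u_x^2$ to have mean 1. For a bond $e=(x,y)$ put $\kappa_e=t_{xy}u_xu_y$ and $\nabla_ef=f(y)-f(x)$. Then
$$\langle uf,(\lambda-T)uf\rangle=\sum_e\kappa_e|\nabla_ef|^2 .$$
The symbol $\sum'$ denotes a sum per site: one bond from each translation class, divided by $p$.

Solving a Poisson equation on the unit cell gives a **harmonic coordinate** $w$, with values in $\mathbb R^d$, such that $w(x+n)=w(x)+p^{1/d}n$ and $\sum_y\kappa_{xy}(w(y)-w(x))=0$. By connectedness, $u$ is the only Bloch function of zero energy. Nondegenerate perturbation theory then shows that the spectrum of $\lambda-T$ near 0 is a single $C^2$ band, with energies and eigenfunctions
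$$\varepsilon(k)={\sum}'\kappa_e(k\cdot\nabla_ew)^2+o(k^2),\qquad u_xe^{ik\cdot w(x)}\big(1+O(k^2)\big).\tag{2.1}$$
The quadratic form here is positive definite.

### B. The Squeezed Spin Chain

Let $d=1$. Label the sites by integers, periodically, so that $w$ is nondecreasing. A bond is written $e=(x,y)$ with $|e|=y-x>0$. The ring has sites $1,\dots,L$, and $\rho=N/L$.

Following [OS, LCH], describe a state by the occupied sites and the list of spins read from left to right. The Hilbert space becomes that of $N$ spinless fermions $c_x$, tensored with $(\mathbb C^2)^{\otimes N}$. We keep the second factor fixed even when a $c_x$ changes the fermion number.

Let $\tau$ move the first spin to the last place, and extend $c_x$ to $x\in\mathbb Z$ by
$$c_{x+L}=\tau c_x .$$
The spinless translation times $\tau^{n_1}$ sends every $c_x$ to $c_{x-1}$. The cut between $L$ and $1$ can therefore be placed anywhere.

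Suppose $m$ electrons lie to the left of $x$ and $k$ lie strictly between $x$ and $y$. A hop from $x$ to $y$ moves spin number $m+1$ to place $m+k+1$. Call this cyclic permutation $R_e$. With $b_x=c_x/u_x$ and $|X|^2=X^\dagger X$,
$$H+\lambda N=\sum_e\kappa_e|b_y-R_eb_x|^2=H_0+\sum_eV_e,\tag{2.2}$$
$$H_0=\sum_e\kappa_e|\nabla_eb|^2,\qquad V_e=t_{xy}\,c_y^\dagger(1-R_e)c_x+\text{h.c.}$$
In Sect. 3, $\lambda$ and $H_0$ refer to the truncated hopping. In Sect. 4 we restore the omitted long bonds with $R_e=1$, which changes the energy by $o(L)$.

On the subspace $\tau=e^{i\theta}$, the operator $H_0$ describes free fermions with momenta in $(2\pi\mathbb Z+\theta)/L$. For small $\rho$ their Fermi sea is $|k|\le\pi\rho$. Let $E(\theta)$ be its energy and put $\mu=\varepsilon(\pi\rho)$. Then
$$H_0=E(\theta)+Q,\qquad Q=\sum_i|\varepsilon_i-\mu|\,\gamma_i^\dagger\gamma_i,$$
where the $\gamma_i$ annihilate particles above the sea and holes in it.

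A state $\Psi$ is **homogeneous** if it is a normalized eigenvector of translation by one period. Let $P_{ij}$ be the singlet projection for spins $i,j$, and put $P_j=P_{j,j+1}$, with indices mod $N$. For homogeneous $\Psi$ define
$$q=\frac{\langle Q\rangle}{L\rho^3},\qquad g=\frac1N\sum_j\langle P_j\rangle,\qquad g_*=\max_j\langle P_j\rangle .$$

### C. A Factorization Lemma

Let $\Pi_n$ project onto the orthogonal complement of the states symmetric in the first $n$ spins. The gap of the open ferromagnetic chain $\sum_{j<n}P_j$ is $1-\cos(\pi/n)$ [KN], so
$$\Pi_n\le Cn^2\sum_{j<n}P_j .\tag{2.3}$$
Call a fixed operator $G$ on the first $n$ spins **admissible** if $G=\Pi_nG\Pi_n$. Put $G_m=\tau^{-m}G\tau^m$.

For $\varphi\in\ell^1(\mathbb Z)$ let $c(\varphi)=\sum_x\overline{\varphi(x)}c_x$, and set
$$\|\varphi\|_*=\sum_m\|\varphi\|_{\ell^2(mL,(m+1)L]}\le2\|\varphi\|+CL^{-1}\|x\varphi\| .\tag{2.4}$$
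The part of $c(\varphi)$ in the $m$-th block is $\tau^m$ times an operator that commutes with the spins. A projection $\Pi_n$ can thus be moved through it at the price of a shift. Consequently, if $W$ is a product of one $G_m$ and of fields $c(\varphi_i)$ or $c(\varphi_i)^\dagger$, then (2.3) gives
$$\|W\Psi\|\le C\sqrt{g_*}\prod\|\varphi_i\|_*,\qquad|\langle W\rangle|\le Cg_*\prod\|\varphi_i\|_* .\tag{2.5}$$
The product may also contain powers of $\tau$ and contractions that commute with the spins.

Now let $\rho\to0$ and $N\to\infty$. We write $Z\approx0$ if for each $\eta>0$ there is a $C_\eta$ such that
$$|Z|\le\eta g_*+C_\eta q$$
for all small $\rho$ and large $N$, uniformly in the homogeneous state and in the index $m$.

We call $c(\varphi)$ a **slow field** with profile $f$ if $f$ is piecewise continuous and rapidly decreasing, and $\|\varphi-\rho^{1/2}u\,f(\rho\,\cdot)\|_*\to0$. Let $\omega$ be the continuum Fermi sea with momenta $[-\pi,\pi]$. It is evaluated on slow fields through their profiles.

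**Lemma 1:** *Let $G$ be admissible and let $Y,Y'$ be fixed monomials in slow fields and their adjoints. Then*
$$\langle YG_mY'\rangle\approx\omega(YY')\langle G_m\rangle,\qquad\langle G_m\rangle\approx\langle G_{m+1}\rangle .$$

*Proof.* By (2.4) and (2.5), we may change any profile by an arbitrarily small amount in $L^2$.

Call $\gamma$ an *annihilator* if it is a slow field with $\hat f\in C_c^\infty(|k|>\pi)$, or the adjoint of one with $\hat f\in C_c^\infty(|k|<\pi)$. By (2.1) we may take it to be an exact superposition of Bloch waves with momenta in $\rho\,\mathrm{supp}\hat f$. On these $|\varepsilon-\mu|\ge c\rho^2$, so averaging over translations gives $\|\gamma\Psi\|^2\le Cq$. Hence a product $W$ that ends with $\gamma$, or begins with $\gamma^\dagger$, has $\langle W\rangle=O(\sqrt{g_*q})\approx0$.

The obstacle is that $G_m$ does not commute with fields to the left of the cut. We first show that the resulting shifts are harmless.

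*Step 1: Mirror modes.* For $1\ll R\ll R'$ let $f^+$ be $e^{i\pi x}x^{-1/2}$ on $(R,R')$, and let $f^-$ be $ie^{i\pi x}|x|^{-1/2}$ on $(-R',-R)$. Both have norm $(\ln R'/R)^{1/2}$. The function $f^+\pm f^-$ differs by $O(1)$ in $L^2$ from
$$e^{i\pi x}\big[(x\mp iR)^{-1/2}-(x\mp iR')^{-1/2}\big].$$
This is a superposition of frequencies $\pi\mp\zeta$, $\zeta>0$, with amplitude proportional to $\zeta^{-1/2}(e^{-R\zeta}-e^{-R'\zeta})$. So if $a^\pm$ are the normalized fields with profiles proportional to $f^\pm$, then $a^+-a^-$ and $(a^++a^-)^\dagger$ are as close to annihilators as we wish.

*Step 2: Shift invariance.* Let $Y$ be an even monomial with compactly supported profiles, and put $y_m=\langle G_mY\rangle$. Fix an even number $B$. Choose $B$ mirror pairs $a_i^\pm$, with supports disjoint from each other and from those in $Y$. Their accuracy is chosen after $B$, so the errors they cause are an arbitrarily small multiple of $g_*$. We include these errors in $\approx$.

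Put $\nu_i=a_i^{-\dagger}a_i^-$. Let $X_m$ be $G_mY$ times a function of the $\nu_j$ with $j\ne i$. It commutes with $a_i^{+\dagger}$, whereas $X_ma_i^-=a_i^-X_{m-1}$. Therefore
$$\langle X_m(1-\nu_i)\rangle\approx-\langle X_ma_i^-a_i^{+\dagger}\rangle=\langle a_i^{+\dagger}X_ma_i^-\rangle\approx\langle a_i^{-\dagger}X_ma_i^-\rangle=\langle\nu_iX_{m-1}\rangle .$$
Let $z_m=\langle\nu_1\cdots\nu_BG_mY\rangle$, and let $F_k$ be the projection on which exactly $k$ of the $\nu_i$ vanish. Iteration gives
$$\langle F_kG_mY\rangle\approx\binom Bkz_{m-k},\qquad y_m\approx\sum_k\binom Bkz_{m-k}.$$
The left side of the first relation is at most $Cg_*$ in modulus, with $C$ independent of $B$. Taking $k=B/2$ shows that $|z_m|\le C\sqrt B\,2^{-B}g_*$, up to a term $\approx0$. The second differences of the binomial coefficients have $\ell^1$ norm $O(2^B/B)$. Hence the second differences of $y_m$ are at most $Cg_*/\sqrt B$, up to a term $\approx0$. Since $B$ is arbitrary, they are $\approx0$. Finally, for every $n$,
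$$|y_{m+1}-y_m|\le Cg_*/n+n\max_j|y_{j+1}-2y_j+y_{j-1}| .$$
Thus $y_{m+1}\approx y_m$. The case $Y=1$ is the second assertion.

*Step 3: Normal ordering.* Truncate each profile and split it at the cut. Moving $G_m$ through either piece changes $m$ by at most one. By Step 2, $G_m$ can therefore be moved freely inside the expectation, up to $\approx$.

Now approximate each field by an annihilator plus the adjoint of one, and normal order. The anticommutators converge to their continuum values; their terms with $\tau^m$, $m\neq0$, have total weight $o(1)$. Every nonconstant term ends with some $\gamma$ or begins with some $\gamma^\dagger$, so it is $\approx0$. The constant term gives $\omega(YY')\langle G_m\rangle$. ∎

## 3. Ferromagnetism

### A. The Exchange Amplitudes

Fix $s=9/4$. In the continuum Fermi sea, with field $\psi$, define
$$(-1)^k\alpha_k=\omega\big(\psi^\dagger(s)\,\mathbf 1[N_{(0,s)}=k]\,\psi(0)\big),$$
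where $N_I$ counts the particles in $I$. This is the amplitude for hopping over exactly $k$ particles.

**Lemma 2:** *All $\alpha_k$ are nonnegative, and*
$$\Gamma:=\alpha_2-\alpha_1-2\alpha_3-\sum_{k\ge5,\ k\text{ odd}}\Big(\frac{k+1}2\Big)^2\alpha_k>0.018 .$$

*Proof.* We combine two sum rules with two inequalities.

(i) Let $K(x)=\sin(\pi x)/\pi x$. Wick's theorem gives
$$\sum(-1)^k\alpha_k=K(s),\qquad\sum(-1)^kk\,\alpha_k=sK(s)-\int_0^sK(x)K(s-x)\,dx .$$
By partial fractions, and since $\sin\pi s=\cos\pi s=2^{-1/2}$,
$$-\int_0^sK(x)K(s-x)\,dx=\frac1{\sqrt2\,\pi^2s}\int_0^{2\pi s}\frac{1-\cos t-\sin t}t\,dt .$$
The last integral equals $\gamma_E+\ln(2\pi s)-\frac\pi2+\int_{2\pi s}^\infty(\cos t+\sin t)\,dt/t$, with $\gamma_E$ Euler's constant. Since $|\int_x^\infty e^{it}dt/t|\le1/x$, it exceeds $0.577+2.648-1.571-0.101=1.553$. Also $K(s)>0.1$ and $\sqrt2\,\pi^2s<31.41$. Hence
$$\sum(-1)^k(2k+1)\alpha_k>0.55+0.098=0.648 .\tag{3.1}$$

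(ii) The state $\omega$ is the limit of the Fermi seas of $n$ particles, $n$ odd, on a circle of length $n$. Their wave functions have constant sign on ordered configurations, so $\alpha_k\ge0$. For these seas the sum of the amplitudes is $D_{n-1}(F)/n$, where $D_{n-1}$ is the Toeplitz determinant with symbol $F(z)=|z-1||z-e^{i\phi}|$ and $\phi=2\pi s/n$ [LA]. We need Szegő's bound from [LA] with a constant smaller by $\sqrt2$, so we derive it.

For $0<v<1$ we have $F\le v^{-1}F_v$, where $F_v=|z-v||z-ve^{i\phi}|$. The mean of $\ln F_v$ is zero. Hence $D_n(F_v)$ increases with $n$, and by the strong Szegő theorem [SB, Ch. 6] its limit is
$$\exp\sum_{k\ge1}k\,\big|\widehat{\ln F_v}(k)\big|^2=(1-v^2)^{-1/2}\,|1-v^2e^{i\phi}|^{-1/2}.$$
Use $|1-v^2e^{i\phi}|\ge2v\sin(\phi/2)$, take $v^2=1-1/n$, and let $n\to\infty$. The result is
$$\sum\alpha_k\le\sqrt{e/2\pi s}<0.439 .\tag{3.2}$$

(iii) By Schwarz's inequality and reflection symmetry, $\alpha_k$ is at most the probability of finding $k$ particles in $(0,s)$, given one at 0. The conditioned process is determinantal, with kernel
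$$K(x-y)-K(x)K(y)=\sum_{j\ne0}K(x-j)K(y-j).$$
Its particle number in $(0,s)$ is a sum of independent Bernoulli variables, whose means are the eigenvalues of this kernel on $(0,s)$ [HKPV]. Let $X$ be the sum with the two largest means omitted. The variational principle, with trial functions $K(x-1)$ and $K(x-2)$, gives
$$\mathbb EX\le\int_0^s\sum_{j\ne0,1,2}K(x-j)^2dx\le\int_0^s\frac{\sin^2\pi x}{\pi^2}\Big[\frac1{x+\frac12}+\frac1{\frac52-x}\Big]dx\le\frac{\ln5+0.2}{\pi^2}<0.184 .$$
On $[0,2]$ we replaced $\sin^2\pi x$ by $\frac12$, which is an upper bound because the bracket is convex. On $[2,\frac94]$ we bounded the bracket by $4.4$. It follows that
$$\sum_{k\ge4}(k-2)(k-3)\alpha_k\le\mathbb EX(X-1)\le(\mathbb EX)^2<0.034 .\tag{3.3}$$

One quarter of (3.1) minus one quarter of (3.2) gives $\alpha_k$ the coefficient $k/2$ for even $k$ and $-(k+1)/2$ for odd $k$. These agree with the coefficients in $\Gamma$ for $k\le3$. For $k\ge4$ they exceed them by at most $(k-2)(k-3)$. Therefore $\Gamma>(0.648-0.439)/4-0.034>0.018$. ∎

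### B. The Energy of One Hopping Range

Let $p=1$, $t_1=1$ and $\sum_{r\ge2}r^2t_r\le\frac12$. Then $\varepsilon'(k)\ge\sin k$ on $[0,\pi]$, so $Q$ is at least half the corresponding operator for the nearest neighbor chain. In this section we define $q$ using the latter operator. No constant then depends on the $t_r$.

Also $\varepsilon''>0$ on $[-1,1]$. For odd $N$ and small $\rho$, the function $E(\theta)$ is therefore even and convex on $[-\pi,\pi]$, and $E(\theta)\ge E(0)$. By (2.2), every homogeneous state satisfies
$$\frac{\langle H+\lambda N\rangle-E(0)}L\ge\tfrac12\rho^3q+\sum_{2\le r<L/2}t_rv_r,\qquad v_r=2\,\mathrm{Re}\big\langle c_{r+1}^\dagger(1-R_{(1,r+1)})c_1\big\rangle .\tag{3.4}$$

**Lemma 3:** *For all small $\rho$ and large $N$, with thresholds independent of $r$:*

(a) $|v_r|\le Cr^{5/2}\rho g$.

(b) $|v_r|\le Cr^2\rho^3q+C_r\rho^4g$, *where $C_r$ depends only on $r$.*

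(c) $v_r\ge\rho\,(g/20-Cq)$ *if* $|r-s/\rho|\le1$.

*Proof.* Write $c_x=c_x^<+c_x^>$, where $c^<$ is defined by a smooth, compactly supported momentum cutoff $\chi(k/\rho)$, with $\chi=1$ on $[-2\pi,2\pi]$. Then $\rho^{-1/2}c_x^<$ is a slow field whenever $\rho x$ converges, and
$$\|c_x^>\Psi\|^2\le C\rho q,\qquad\|(c_{x+1}^>-c_x^>)\Psi\|^2\le C\rho^3q .\tag{3.5}$$
The translates of $n_1P_j$ add up to $\sum_iP_i$. Hence, for every $j$,
$$\langle n_1P_j\rangle=\rho g .\tag{3.6}$$
The same holds at any site $z$ if the spin labels are counted from the electron at $z$. In particular $\langle n_zP_j\rangle\le z\rho g$. By (3.5), (3.6) and Lemma 1,
$$\langle P_j\rangle\approx g,\qquad\text{so}\qquad g_*\le2g+Cq .\tag{3.7}$$

(a) The permutation $R$ acts on at most $r$ consecutive spins, with the hopping one at an end. Let $\Pi$ project off their symmetric states. Then $|v_r|\le2\|\Pi c_{r+1}\Psi\|\,\|(1-R)c_1\Psi\|$. By (2.3) and (3.6), the first norm is at most $Cr^{3/2}\sqrt{\rho g}$. Writing $R$ as a product of adjacent transpositions bounds the second by $2r\sqrt{\rho g}$.

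(b) Let $\Theta=\Pi_{r+1}\mathbf 1[N_{[2,r]}\ge1]$, with $\Pi_N$ in place of $\Pi_{r+1}$ if $r\ge N$. Then $|v_r|\le4\|\Theta c_1\Psi\|\,\|\Theta c_{r+1}\Psi\|$. On a configuration in which $z$ is occupied, $c_z\Psi$ vanishes. Telescoping from such a $z$ bounds both norms by $\sum_{y=1}^r\|\Theta(c_{y+1}-c_y)\Psi\|$.

By (3.5), the high momenta contribute at most $Cr\rho^{3/2}\sqrt q$. The low momenta contribute at most
$$\sum_{y,z}\|\Pi_{r+1}(c^<_{y+1}-c^<_y)c_z\Psi\|\le C_r\rho^{3/2}\max_{j,z}\|P_jc_z\Psi\|\le C_r\rho^2\sqrt g .$$

(c) Let $I$ be $[2,r]$ or $[1,2r]$, and let $\varphi_0,\varphi_1,\dots$ be the orthonormal polynomials on $I$. Each $c(\varphi_i)$ is a slow field. Its high and low parts satisfy
$$\sum_i\|c(\varphi_i^>)\Psi\|^2\le Cq,\qquad\|\varphi_i^<\|_*\le C^{i+1}/i!\,.\tag{3.8}$$
The first bound is (3.5) summed over $I$. For the second, $\varphi_i$ is orthogonal to all polynomials of degree less than $i$. Apply Taylor's formula to $e^{ikx}$ and $xe^{ikx}$ for $|k|\le C\rho$, and use (2.4).

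Decompose $v_r$ according to the number $k$ of electrons passed. First consider $k>k_0$. Averaging over the bonds $(x,x+r)$ with $1\le x\le r$ bounds this part by
$$C\rho\sum_{n>k_0}n\,\|\Pi_n\mathbf 1[N_I=n]\Psi\|^2,\qquad I=[1,2r].$$
At least half of the $n$ particles occupy modes with $i\ge\lfloor n/2\rfloor$. The sum is therefore at most
$$2\sum_{n>k_0}\ \sum_{i\ge\lfloor n/2\rfloor}\|\Pi_n\mathbf 1[N_I=n-1]c(\varphi_i)\Psi\|^2\le Cq+\delta(k_0)g_*,$$
by (2.3) and (3.8). Here $\delta$ denotes a function that tends to zero at infinity.

For fixed $k$ the term is $2\,\mathrm{Re}\langle c_{r+1}^\dagger\mathbf 1[N_I=k](1-R_k)c_1\rangle$, where $I=[2,r]$ and $R_k$ is the cycle on the first $k+1$ spins. By (3.5) and (2.5), we may replace $c_1$ and $c_{r+1}$ by their low parts, with an error that is $\rho$ times a term $\approx0$.

Next replace $N_I$ by $\sum_{i<M}c(\varphi_i)^\dagger c(\varphi_i)$. The two indicator functions differ only when a mode with $i\ge M$ is occupied. By (3.8), the error is at most $\rho(Cq+\delta(M)g_*)$. What remains is a polynomial in slow fields, to which Lemma 1 applies. Since $M$ is arbitrary,
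$$v_r/\rho\ge\sum_{k\le k_0}(-1)^k\alpha_kh_k-(\eta+\delta(k_0))g_*-C_{\eta,k_0}q,\qquad h_k=\|(1-R_k)\Psi\|^2 .\tag{3.9}$$

It remains to compare the $h_k$. We have $h_0=0$, $h_1=4\langle P_{12}\rangle$ and $h_2=2\langle P_{12}+P_{23}+P_{13}\rangle$. On four spins,
$$2-R_3-R_3^{-1}\le4P_{12}+4P_{34}+2P_{13}+2P_{24}.$$
To check this, note that both sides vanish for total spin 2. For spin 0 the double transpositions act trivially, and the left side equals $2P_{13}+2P_{24}$. For one flipped spin with amplitudes $f_1,\dots,f_4$, the right side minus the left side is $|f_1-f_2-f_3+f_4|^2$.

For odd $k$, the cycle $R_k$ is a product of $(k-1)/2$ three-cycles and one transposition, each on consecutive spins. The triangle inequality and the shift invariance in Lemma 1 now give, up to terms $\approx0$,
$$h_1\le h_2,\qquad h_3\le2h_2,\qquad h_k\le\Big(\frac{k+1}2\Big)^2h_2\quad(k\text{ odd}),\qquad h_2\ge4g .$$
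So the sum in (3.9) is at least $4\Gamma g\ge0.072\,g$, up to a term $\approx0$. Take $k_0$ large and $\eta$ small, and use (3.7). ∎

### C. Proof of Theorem 1

For a rapidly increasing sequence $r_n$, set
$$t_{r_n}=r_n^{-3}\min\{a(r_n)^{1/2},r_n^{1/4}\},\qquad I_n=\{\rho:|r_n-s/\rho|<1\},$$
and let all other $t_r$ with $r\ge2$ vanish. The moment condition holds if $\sum a(r_n)^{-1/2}<\infty$.

Let $\rho\in I_n$. Use part (c) of Lemma 3 for $r_n$, part (b) for the shorter ranges and part (a) for the longer ones. The right side of (3.4) is then at least
$$\rho^3q\Big[\tfrac12-C\sum_mt_{r_m}r_m^2\Big]+\rho g\Big[\frac{t_{r_n}}{20}-\frac C{r_n^3}\sum_{m<n}C_{r_m}t_{r_m}-C\sum_{m>n}r_m^{-1/4}\Big].$$
If $\sum r_m^{-3/4}$ is small, the first bracket is positive and the assumption of Sect. 3B holds. Since $r_n^3t_{r_n}\to\infty$, we can choose each $r_n$ so large that the second term in the second bracket is less than $t_{r_n}/60$. We choose the later ranges so sparse that the third term is less than $t_{r_n}/60$ as well. Both brackets are then positive for every $n$.

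The polarized Fermi sea has $H+\lambda N=E(0)$. Hence it is a ground state, and every homogeneous ground state has $g=q=0$. The condition $g=0$ says that the spins are totally symmetric, so $S=N/2$ and $\tau=1$. The condition $q=0$ then identifies the Fermi sea. Homogeneous states span the ground space, and the theorem follows. ∎

## 4. Paramagnetism

We now prove Theorem 2.

### A. Two or More Dimensions

Here the gas is nearly free, as in [LSS, GA]. Let $F$ be a smooth, compactly supported fermionic wave function for $n/2$ up and $n/2$ down spins in the open unit cube. Suppose it vanishes near all coincidences of opposite spins. These coincidences have codimension $d\ge2$, so such functions are dense in the fermionic $H_0^1$.

The lattice function $\prod_iu_{x_i}\,F(w(x_1)/\ell,\dots,w(x_n)/\ell)$ has no double occupancy. By dominated convergence, $\ell^2$ times its energy for $H+\lambda N$ tends to the energy of $F$ for the quadratic dispersion in (2.1).

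Fill the torus with disjoint copies, with $\ell^d\sim n/\rho$. Hopping between copies has zero expectation. Let $\rho\to0$, optimize $F$, and let $n\to\infty$. The energy per particle is then at most $(c+o(1))\rho^{2/d}$, where $c$ is the constant of the free unpolarized gas.

Removing the constraint shows that a state with $2S/N=\sigma$ has energy per particle at least
$$(c-o(1))\,\rho^{2/d}\cdot\tfrac12\big[(1+\sigma)^{1+2/d}+(1-\sigma)^{1+2/d}\big].$$
Strict convexity gives $\sigma(\rho)\to0$.

### B. The Two-Body Problem in One Dimension

Since the graph is not a path, we can arrange that some bond $(x,y)$ has $w(x)<w(y)$ and $y>x+1$. This is clear if $w$ is injective. Otherwise take a level set of $w$ with two or more sites, and a bond leaving it. Order the level set so that the bond passes one of its other sites.

Let $\phi(x,z)$ be real, antisymmetric and invariant under joint translation by $p$. Put $f(x,z)=w(x)-w(z)+\phi(x,z)$ and
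$$\mathcal E(\phi)={\sum_e}'\kappa_e\Big[\sum_zu_z^2\big(\phi(y,z)-\phi(x,z)\big)^2+4\sum_{x<z<y}u_z^2f(x,z)f(y,z)\Big].\tag{4.1}$$
Let $-J$ be the infimum of $\mathcal E$ over $\phi$ of finite range.

Then $J>0$. Indeed, take $\phi=\delta\,\mathrm{sgn}(x-z)$ on a sufficiently large finite range. The first sum is $O(\delta^2)$. Every term of the second is nonpositive, and the special bond contributes at most $-c\delta$.

The bound $\mathcal E\ge-J$ extends to all $\phi$ with $|\phi(x,z)|\le C|x-z|$. To see this, truncate $\phi$ at $\pm n$ and multiply by $(1-|x-z|/m)_+$. The square root of the first sum increases by at most $Cn/\sqrt m$. The second sum converges by dominated convergence, because $\sum'\kappa_e|e|^3<\infty$. Let $m\to\infty$ and then $n\to\infty$.

Let $e_F(\rho)=\lim E(\theta)/L$, and define
$$\Delta=\rho^{-4}\big(\langle H+\lambda N\rangle/L-e_F(\rho)\big).$$
Let $g_{AF}$ be the limit, as $N\to\infty$, of the largest eigenvalue of $N^{-1}\sum P_j$. In what follows $L\to\infty$ first and $\rho\to0$ second, and we omit terms that vanish in the first limit. The next lemma is a lattice counterpart of the theorem in [ARS].

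**Lemma 4:** *$J$ is finite, and every homogeneous ground state satisfies*
$$-\tfrac{\pi^2}3Jg-o(1)\le\Delta\le-\tfrac{\pi^2}3Jg_{AF}+o(1).$$

This implies Theorem 2. Gaussian domination [DLS, KLS] says that, on an even ring and for real $h$, the ground energy of $\sum\mathbf S_j\cdot\mathbf S_{j+1}-2hS^3+Nh^2/2$ is smallest at $h=0$. Optimizing $h$ shows that every state of spin $S$ has
$$g\le g_{AF}-2(S/N)^2+o(1).$$
Adding one spin extends this to odd $N$. Lemma 4 gives $g\ge g_{AF}-o(1)$, so $S/N\to0$.

### C. The Lower Bound

As in [LSS], we separate low and high momenta. Split $b=b^<+b^>$ sharply at one-body energy $A\mu$, with $A$ large and fixed. By (2.1), $\|\nabla_eb^<\|\le C_A|e|\rho^{3/2}$. For fixed $e$,
$$\nabla_eb^<=(\nabla_ew)D+O(\rho^{5/2}),\qquad D=L^{-1/2}\sum_{\varepsilon(k)\le A\mu}ik\,e^{ikw(1)}c_k,\tag{4.2}$$
where $c_k$ annihilates a Bloch wave. Put
$$Z_e=(b_y-R_eb_x-\nabla_eb^<)\Psi,\qquad Z^2={\sum}'\kappa_e\|Z_e\|^2,\qquad K^>={\sum}'\kappa_e\|\nabla_eb^>\Psi\|^2 .$$
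Expanding the square in (2.2), and using that $H_0$ does not couple low and high modes, we get
$$\rho^4\Delta=(\rho^3q-K^>)+Z^2+2{\sum}'\kappa_e\,\mathrm{Re}\langle\nabla_eb^<\Psi,(1-R_e)b_x\Psi\rangle .\tag{4.3}$$
Moreover $\rho^3q\ge(1-1/A)K^>$.

*A priori bounds.* Let $\Theta_e=\mathbf 1[N_{(x,y)}\ge1]$. The sites of $[x,y]$ are connected by $O(|e|)$ bonds from a fixed finite list of translation classes. Telescope along them as in Lemma 3(b), using that every $R$ is unitary on the spins. Since
$$\|\Theta_e\nabla_{e'}b^<\Psi\|^2\le\sum_{x<z<y}\|\nabla_{e'}b^<c_z\Psi\|^2\le C_A|e'|^2|e|\rho^4,$$
we obtain
$$\|\Theta_eb_x\Psi\|+\|\Theta_eb_y\Psi\|\le C|e|Z+C_A|e|^{3/2}\rho^2 .\tag{4.4}$$
In the same way, $\|b_zb_x\Psi\|\le C_A|x-z|(Z+\rho^2)$.

Each scalar product in (4.3) is therefore at most $C_A|e|^3\rho^2(Z+\rho^2)$ in modulus. This is summable by the third moment condition. Also $K^>\le CZ^2+C_A\rho^4$, with $C$ independent of $A$.

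The polarized sea shows that $\Delta\le0$. For large $A$, (4.3) now gives $Z=O(\rho^2)$, $q=O(\rho)$ and $\Delta\ge-C$. As $q$ does not depend on $A$, the first term of (4.3) is at least $-C\rho^4/A$.

*The collision amplitude.* Put $\xi=P_1b_1D\Psi$. Since $\langle H_0\rangle/L=O(\rho^3)$, we have $\|(b_x-b_z)\Psi\|=O(\rho^{3/2})$ for fixed sites. Together with (4.2) this gives
$$P_1b_z\nabla_eb^<\Psi=(\nabla_ew)\xi+o(\rho^2),\qquad\|c_z\xi\|+\|c_zc_{z'}\nabla_eb^<\Psi\|=o(\rho^2).\tag{4.5}$$

Because $q\to0$ and $g_*\le1$, the errors in Lemma 1 are now $o(1)$. We have $\|b_x^>\Psi\|=o(\rho^{1/2})$, and $\rho^{-1/2}b_x^<$ and $\rho^{-3/2}D$ can be approximated in norm by slow fields. Applying Lemma 1 to $c_x^\dagger P_1c_x$ and averaging over a cell gives $g=\langle P_1\rangle+o(1)$. Applying it again gives
$$\|\xi\|^2=\rho^4\big(\tfrac{\pi^2}3g+o(1)\big).\tag{4.6}$$

*Reduction to two bodies.* Pass to a subsequence on which $g$ converges. Suppose first that the limit is positive. On a further subsequence the limits
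$$f(x,z)=\lim\|\xi\|^{-2}\,\mathrm{Re}\langle\xi,b_zb_x\Psi\rangle,\qquad x,z\ge1,$$
exist. They are antisymmetric and bounded by $C_A|x-z|$. By (4.5), moving the cut by one period changes $\xi$ by $o(\rho^2)$. So $f$ is periodic and extends to $\mathbb Z^2$.

Let $\varsigma=-1$ if $x<z<y$, and $\varsigma=1$ otherwise. For $z$ in a fixed finite set, (4.5) shows that the vectors $c_z^\dagger\xi$ are asymptotically orthogonal, have norm $\|\xi\|$, and satisfy $R_e=\varsigma$. Bessel's inequality yields
$$\liminf\frac{\|Z_e\|^2}{\|\xi\|^2}\ge\sum_zu_z^2\big[f(y,z)-\varsigma f(x,z)-\nabla_ew\big]^2 .$$

In the scalar products of (4.3), by (4.5), only configurations with a single particle $z$ in $[1,y]$ contribute. On these $1-R_e=(1-\varsigma)P_1$. The term of the bond $e$, divided by $\kappa_e\|\xi\|^2$, thus tends to
$$2\sum_zu_z^2(1-\varsigma)(\nabla_ew)f(x,z).$$
The last two expressions add up exactly to the bracket in (4.1). By Fatou's lemma and dominated convergence,
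$$\liminf\Delta\ge-\tfrac{\pi^2}3J\lim g-C/A .$$
If instead $g\to0$, then $\xi=o(\rho^2)$, the scalar products are $o(\rho^4)$, and $\liminf\Delta\ge-C/A$. Letting $A\to\infty$ proves the lower bound.

### D. The Upper Bound

Fix $\phi$ of finite range. We first work on a ring of length $\ell\sim\rho^{-2.9}$, so that $N\to\infty$ and $\ell\rho^3\to0$. Choose a spin state that maximizes $\sum P_j$ and is an eigenvector of $\tau$. Let $\Psi_0$ be its product with the corresponding Fermi sea.

Let $\xi_x$ be the collision amplitude of $\Psi_0$, formed with the cut at $x$. By (4.6), $\|\xi_x\|^2=\rho^4(\frac{\pi^2}3g_{AF}+o(1))$. The trial state is
$$\Psi=\Psi_0+\Psi_1,\qquad\Psi_1=\sum_{x=1}^\ell\sum_{z>x}u_xu_z\phi(x,z)\,c_x^\dagger c_z^\dagger\,\xi_x .$$

We use one estimate repeatedly. Suppose the vectors $\zeta_x$ contain only momenta $|k|\le\pi\rho$, and the contractions $U_x$ commute with all occupation numbers. Then, for fixed $r$,
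$$\Big\|\sum_xc_x^\dagger c_{x+r}^\dagger U_x\zeta_x\Big\|^2\le C\sum_x\|\zeta_x\|^2 .\tag{4.7}$$
Indeed, Schwarz's inequality in each configuration bounds the left side by $\sum_x\langle\zeta_x,(3+\sum_yn_yn_{y+r})\zeta_x\rangle$. On these vectors $c_yc_{y+r}$ has norm $O(\rho^2)$, and $\ell\rho^4\to0$. In particular $\|\Psi_1\|\to0$.

Consider $\nabla_eb\,\Psi_1$. The terms in which $b$ removes one of the two created particles have norm $O(\rho^2)$, uniformly in $e$. For fixed $e$ their squared norm is
$$\|\xi_1\|^2\sum_zu_z^2\big(\phi(y,z)-\phi(x,z)\big)^2+o(\rho^4).$$
In the other terms, $\nabla_eb$ acts on some $\xi_{x'}$. Unless $x'$ lies between the ends of $e$, both ends shift the label of the singlet projection by the same amount, so the gradient stays intact. By (4.7), these terms have squared norm at most $C(\ell\rho^7|e|^2+|e|\rho^5)=|e|^2o(\rho^4)$. Since
$$\langle\Psi,Q\Psi\rangle=\langle\Psi_1,Q\Psi_1\rangle\le\langle\Psi_1,H_0\Psi_1\rangle,$$
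the quantity $\langle Q\rangle/\ell$ is at most $\|\xi_1\|^2$ times the first sum in (4.1), plus $o(\rho^4)$. In particular $q=O(\rho)$.

For fixed sites, (4.2) and (4.7) give
$$P_1b_zb_x\Psi=f(x,z)\xi_1+o(\rho^2),\qquad\|c_{z'}b_zb_x\Psi\|=o(\rho^2).$$
Here a pair created far away contributes $O(\rho^2\sqrt{\ell\rho^4})$. For a pair created nearby, each particle removed from the sea costs a further factor $\rho^{1/2}$. Consequently
$$\langle V_e\rangle=4\kappa_e\|\xi_1\|^2\sum_{x<z<y}u_z^2f(x,z)f(y,z)+o(\rho^4).$$
The sum over $e$ is dominated, because (4.4) with every $R$ replaced by 1 gives $|\langle V_e\rangle|\le C\kappa_e|e|^3\rho^4$. Also $E(\theta)=\ell e_F+O(\rho^2)$, and bonds longer than $\ell/2$ affect the energy per particle by $O(\ell^{-3})$. On the small ring, therefore,
$$\Delta\le\tfrac{\pi^2}3g_{AF}\,\mathcal E(\phi)+o(1).$$

We pass to large systems by Robinson's localization [RD]. Extend $\Psi$ periodically in each electron coordinate and multiply it by $\prod_i\chi(x_i)$. Here $\sum_n\chi(x+n\ell)^2=1$, and $\chi$ has slope $O(1/m)$ and support of length $\ell+m$. The norm and the constraint are preserved. Each $t_e$ is multiplied by $1-O(|e|^2/m^2)$, at a cost $O(m^{-2})$ per particle.

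Fill the large ring with disjoint copies. Compensating for the lost volume costs $O(\rho^2m/\ell)$ per particle. With $m\sim\rho^{-1.7}$, both costs are $o(\rho^3)$. The bound on $\Delta$ thus holds in the thermodynamic limit. Since $\Delta\ge-C$, the constant $J$ is finite. Optimizing $\phi$ completes the proof of Lemma 4 and of Theorem 2. ∎

## 5. What Remains

Theorem 2 compares energies per site, and such a comparison cannot exclude a very small magnetization. Theorem 1 uses bonds of unbounded length. Two questions therefore survive.

**Problem A:** *For a periodic graph with nonnegative hopping of finite range, other than the path, is $\sigma(\rho)=0$ for all small $\rho$?*

**Problem B:** *For $d\ge2$, can the conclusion of Theorem 2 fail when the second moment is infinite?*
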